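\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Lemma]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Sn}{{\mathfrak S}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\At}{\widetilde{\mathcal A}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\renewcommand{\qedsymbol}{\rule{5pt}{5pt}}

\title[Polynomial functors and the truncated exponential]
{Polynomial Functors of Prime Degree and the Truncated Exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16H10; 18A25; 20C30}
\keywords{Polynomial functors; Green orders; Passi functors;
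symmetric groups}

\begin{document}

\begin{abstract}
Drozd conjectured, and Zimmermann proved, that polynomial functors of
degree at most $p$ from free abelian groups to $\hat\Z_p$-modules are the
modules over the product of an explicit Green order and some copies of
$\hat\Z_p$. We give a short elementary proof, by writing down a projective
generator and computing its endomorphism ring. The proof is the same for
all primes, and it works already over $\Z[1/(p-1)!]$.
\end{abstract}

\maketitle

\section*{Introduction}

Polynomial functors go back to the work of Eilenberg and Mac Lane \cite{EM}
on the homology of the spaces $K(\Pi,n)$. Write $\A^n_R$ for the category of
functors of degree at most $n$ from finitely generated free abelian groups
to finitely generated $R$-modules which vanish at $0$. Baues, Dreckmann,
Franjou and Pirashvili \cite{BDFP} identified these functors with the
modules over a ring given by generators and relations. Drozd determined this
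ring up to Morita equivalence for $n=2$ and $R=\Z$ in \cite{Dquad}, and for
$n=3$ and $R=\Z[1/2]$ in \cite{Dcub}. Both times the essential factor is a
chain of $2\times2$ matrix orders linked by congruences, which becomes after
completion a Green order in the sense of Roggenkamp \cite{Rog}. Drozd
conjectured that the same holds in every prime degree $p$, once the smaller
primes are inverted \cite[Conjecture 7.1]{Dcub}.

Zimmermann \cite{Zim} established the conjecture over the $p$-adic integers
$\hat\Z_p$, and his is the only proof for general $p$ that we know of. He
first determines $\A^p_{\F_p}$, by means of recollement diagrams, Schur
algebras, the modular representation theory of the symmetric group $\Sn_p$,
and theorems on functor cohomology from \cite{FFSS,FLS}. He then shows that
the ring describing $\A^p_{\hat\Z_p}$ has no torsion, and identifies it by
the structure theory of Green orders. For $p=2$ and $p=3$ he relies on
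Drozd's computations.

\medskip

We shall prove the theorem by a direct computation in characteristic $0$.
The exponential map embeds the truncated group ring of a free abelian group
$V$ into its truncated rational symmetric algebra. The only coefficient of
$\exp(v)$ which is not $p$-integral is the last one, $1/p!$, and it
disappears from every product $(\exp(v)-1)(\exp(w)-1)$. It follows from this
observation that the tensor powers $T^2,\dots,T^p$, together with the
functor $Q$ spanned by the elements
$$v+\frac{v^p}{p!},$$
form a projective generator. The morphisms between these functors can be
read off. The first congruence in the chain turns out to be Fermat's
congruence $m^p\equiv m$, and the other ones come from the hook length
formula. Apart from Morita theory, the only results we use without proof are
the facts on ordinary representations of symmetric groups listed in
Section~\ref{facts}. We never reduce modulo $p$ or lift idempotents, so we
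also obtain the result over Drozd's original coefficient ring
$\Z[1/(p-1)!]$.

Several ingredients have earlier sources. The use of truncated group rings
as projective objects, and of tensor powers to detect the top cross effect,
goes back to Passi \cite{Passi} and Pirashvili \cite{Pir}. Both play a
central role in \cite{Zim}, where the decomposition \eqref{split} below is
obtained modulo $p$ by homological arguments. With rational coefficients the
exponential map is a classical tool; see \cite{Pow} for related work on free
groups. The structure of $\hat\Z_p\Sn_p$ is known from the theory of blocks
of cyclic defect \cite{Ple,Rog}. We derive it again in a few lines from the
self-duality of the group ring, a method due to Plesken \cite{Ple} (see also
\cite{Nebe}).

Section~\ref{prelim} contains the definitions and two lemmas on tensor
powers. In Section~\ref{generator} we construct the projective generator,
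and in Section~\ref{symmetric} we treat the group ring of $\Sn_p$. The main
theorem is stated and proved in Section~\ref{main}. Section~\ref{change}
extends it to other coefficient rings, including $\F_p$.

\section{Preliminaries on polynomial functors}\label{prelim}

\subsection{Definitions}

Throughout, $p$ is a prime, $R$ is a principal ideal domain of
characteristic $0$ in which $(p-1)!$ is invertible, and $K$ is its field of
fractions. The main examples are $\hat\Z_p$ and $\Z[1/(p-1)!]$. We put
$$C:=\{(a,b)\in R\times R\mid a-b\in pR\}.$$
The letters $U,V$ denote finitely generated free abelian groups. A functor
is a functor $F$ from such groups to $R$-modules with $F(0)=0$. We identify
$V^m$ with $\Hom(\Z^m,V)$. The group ring $R[V]$ has basis $[v]$ for
$v\in V$, unit $1=[0]$, and augmentation ideal $I$, which is spanned by the
elements $[v]-1$.

A functor $F$ gives linear maps
$$R[\Hom(U,V)]\lra\Hom_R(F(U),F(V)),\qquad [f]\mapsto F(f).$$
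The image of $([f_1]-1)\cdots([f_n]-1)$ is the $n$-fold \emph{deviation}
$F(f_1|\dots|f_n)$. The functor $F$ has \emph{degree at most $p$} if all its
$(p+1)$-fold deviations vanish, that is, if the above maps annihilate
$I^{p+1}$. This agrees with the definition by cross effects
\cite[\S\S 8--9]{EM}. Indeed, the cross effect in $n$ variables is the image
of $F(\pi_1|\dots|\pi_n)$, where the $\pi_i$ are the projectors of a direct
sum of $n$ groups, and every $n$-fold deviation factors through a deviation
of this form.

Let $\At^p_R$ be the category of functors of degree at most $p$. It is
closed under subfunctors, quotients and direct sums. The functors with
finitely generated values form the full subcategory $\A^p_R$.

\subsection{Tensor powers}

Let $T^n(V)$ and $S^n(V)$ be the $n$-th tensor power and the $n$-th
symmetric power of the $R$-module $R\otimes_\Z V$. For $1\le n\le p$ the
functors $T^n$ and $S^n$ belong to $\A^p_R$. The next two lemmas are
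standard (cf.\ \cite{Pir} and \cite[Lemma 1.9]{PS}).

\begin{Lemma}\label{detect}
If $0\neq F\in\At^p_R$, then $\Hom(T^n,F)\neq0$ for some $n$ with
$1\le n\le p$.
\end{Lemma}

\begin{proof}
Let $n$ be maximal such that $F$ has a non zero $n$-fold deviation. Then
$1\le n\le p$. Since
$$([f+g]-1)-([f]-1)-([g]-1)=([f]-1)([g]-1),$$
the $n$-fold deviations are additive in each argument. Every homomorphism
$U\to V$ is a sum of homomorphisms which factor through $\Z$. Hence there
are $\varphi_1,\dots,\varphi_n:U\to\Z$ and $x\in F(U)$ for which
$$T^n(V)\lra F(V),\qquad v_1\otimes\dots\otimes v_n\mapsto
F(v_1\varphi_1|\dots|v_n\varphi_n)(x)$$
is non zero for some $V$. This map is natural in $V$.
\end{proof}

\begin{Lemma}\label{endT}
We have $\End(T^n)=R\Sn_n$, acting by permutation of the factors, and
$\Hom(T^n,S^n)$ is spanned by the multiplication map.
\end{Lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_n$ be a basis of $\Z^n$. A morphism out of $T^n$ is
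determined by the image of $\xi_1\otimes\dots\otimes\xi_n$. By naturality
this image vanishes when any one $\xi_i$ is sent to $0$. In $T^n(\Z^n)$ or
$S^n(\Z^n)$ it is therefore a combination of monomials which contain every
$\xi_i$, necessarily exactly once.
\end{proof}

\section{Constructing a projective generator}\label{generator}

\subsection{The truncated exponential}

Consider the Passi functor $P(V):=I/I^{p+1}$, where $I\subset R[V]$. Let
$${\mathcal S}(V):=\bigoplus_{n=0}^pK\otimes_RS^n(V)$$
be the symmetric algebra of $K\otimes_\Z V$ modulo the terms of degree
greater than $p$. The map $[v]\mapsto\exp(v)=\sum_{n=0}^pv^n/n!$ is a
natural homomorphism of $R$-algebras $R[V]\to{\mathcal S}(V)$, and it
annihilates $I^{p+1}$.

\begin{Lemma}\label{exp}
The induced map $P(V)\to{\mathcal S}(V)$ is injective. The elements of its
image whose component of degree $1$ vanishes are exactly the elements of
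$S^2(V)\oplus\dots\oplus S^p(V)$.
\end{Lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_m$ be a basis of $V$. Modulo $I^{p+1}$ we have
$[-\xi_i]=\sum_{k=0}^p(1-[\xi_i])^k$. So $P(V)$ is spanned by the monomials
of degree $1,\dots,p$ in the $[\xi_i]-1$. Their images are
$$(\exp(\xi_{i_1})-1)\cdots(\exp(\xi_{i_n})-1)
=\xi_{i_1}\cdots\xi_{i_n}+\text{terms of higher degree},$$
for $i_1\le\dots\le i_n$ and $1\le n\le p$. These products are linearly
independent, which gives the injectivity. A combination of them has no
component of degree $1$ if and only if it involves only products with
$n\ge2$.

In a product with $n\ge2$ each term $\xi_i^p/p!$ is multiplied by an element
without constant term, and so contributes nothing. All other coefficients of
the exponential lie in $R$. The products with $n\geq2$ therefore arise from
the monomial basis of $S^2(V)\oplus\dots\oplus S^p(V)$ by a unitriangular
matrix over $R$, and they form a basis of this module.
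\end{proof}

From now on we identify $P(V)$ with the $R$-span of the elements $\exp(v)-1$
in ${\mathcal S}(V)$. Put $P_m(V):=P(V^m)$. This is a subfunctor of
$V\mapsto\bigoplus_{n=1}^pK\otimes_RS^n(V^m)$ with finitely generated
values, so it belongs to $\A^p_R$.

\begin{Lemma}\label{yoneda}
For $F\in\At^p_R$ there is a natural isomorphism
$\Hom(P_m,F)\simeq F(\Z^m)$. In particular $P_m$ is projective in $\At^p_R$.
\end{Lemma}

\begin{proof}
By Yoneda's lemma the natural linear maps $R[\Hom(\Z^m,V)]\to F(V)$
correspond to the elements $x\in F(\Z^m)$, by $[f]\mapsto F(f)(x)$. Each of
them annihilates $1$ and $I^{p+1}$, and
$P_m(V)\simeq R[\Hom(\Z^m,V)]/(R\cdot1+I^{p+1})$.
\end{proof}

\subsection{Splitting the Passi functors}

Let $Q(V)$ be the $R$-submodule of ${\mathcal S}(V)$ spanned by the elements
$$q(v):=v+\frac{v^p}{p!}\qquad(v\in V).$$

\begin{Prop}\label{progen}
There is an exact sequence $0\to S^p\to Q\to T^1\to0$. The functor
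$$G:=Q\oplus T^2\oplus\dots\oplus T^p$$
is a direct summand of $P_1\oplus\dots\oplus P_p$, and $\Hom(G,F)\ne0$ for
every non zero $F\in\At^p_R$.
\end{Prop}

\begin{proof}
We have $\exp(v)-1=q(v)+\sum_{1<n<p}v^n/n!$. For $1<n<p$ the term $v^n/n!$
lies in $S^n(V)$, and $S^n(V)\subseteq P(V)$ by Lemma~\ref{exp}. Hence
\begin{equation}\label{split}
P_1=P=Q\oplus\bigoplus_{1<n<p}S^n,
\end{equation}
the sum being direct because the summands lie in different degrees. The
projection to degree $1$ maps $Q$ onto $T^1$. By \eqref{split} and
Lemma~\ref{exp} its kernel is $S^p$.

Let $2\le n\le p$, and let $\iota_1,\dots,\iota_n:V\to V^n$ be the
inclusions. The map
$$v_1\otimes\dots\otimes v_n\mapsto\iota_1(v_1)\cdots\iota_n(v_n)$$
identifies $T^n(V)$ with the part of multidegree $(1,\dots,1)$ of
$S^n(V^n)$, which is contained in $P_n(V)$ by Lemma~\ref{exp}. The
projection of ${\mathcal S}(V^n)$ to this multidegree sends
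$\exp(\iota_1(v_1)+\dots+\iota_n(v_n))-1$ to
$\iota_1(v_1)\cdots\iota_n(v_n)$. It is therefore a natural retraction of
$P_n$ onto $T^n$.

Each of $T^1,\dots,T^p$ is a quotient of $G$, so the last assertion follows
from Lemma~\ref{detect}.
\end{proof}

\subsection{Computing the morphisms}

Let $\mu:T^p\to S^p\subseteq Q$ be the multiplication. Let $\gamma:Q\to T^p$
be the projection to degree $p$, followed by the symmetrization
$v_1\cdots v_p\mapsto\sum_{\sigma\in\Sn_p}\sigma(v_1\otimes\dots\otimes v_p)$.
It does take values in $T^p$, since $\gamma(q(v))=v^{\otimes p}$. We let
$(a,b)\in K\times K$ act on $K\otimes_RQ$ by $a$ in degree $1$ and by $b$ in
degree $p$. The definitions give
\begin{equation}\label{rel}
\mu\gamma=(0,p!),\qquad\gamma\mu=\sum_{\sigma\in\Sn_p}\sigma,\qquad
\mu\sigma=\mu,\quad\sigma\gamma=\gamma\quad(\sigma\in\Sn_p).
\end{equation}

\begin{Lemma}\label{homs}
For $1<n<p$ there is no non zero morphism, in either direction, between
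$T^n$ and any other functor in the list $Q,T^2,\dots,T^p$. Moreover,
$$\Hom(T^p,Q)=R\mu,\qquad\Hom(Q,T^p)=R\gamma,\qquad\End(Q)=C.$$
\end{Lemma}

\begin{proof}
Every morphism commutes with the maps induced by $2\cdot\id_V$. The induced
map is $2^n$ on $T^n$, and on $Q$ it is annihilated by the polynomial
$(X-2)(X-2^p)$. Since all values are torsion free, the first assertion
follows. In the same way $\Hom(T^p,T^1)=0$. Hence a morphism $T^p\to Q$ has
its image in $S^p$, and it is a multiple of $\mu$ by Lemma~\ref{endT}.

Let $\xi$ be a generator of $\Z$. By naturality a morphism out of $Q$ is
determined by the image of $q(\xi)$. As $\gamma(q(\xi))$ spans $T^p(\Z)$, we
get $\Hom(Q,T^p)=R\gamma$. Likewise $Q(\Z)$ is spanned by the $q(m\xi)$ for
$m\in\Z$, and $q(m\xi)$ is the image of $q(\xi)$ under the endomorphism
$Q(m\cdot\id)=(m,m^p)$. So these pairs span $\End(Q)$, and
$\End(Q)\subseteq C$ by Fermat's little theorem. Equality holds because
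$\id_Q=(1,1)$ and $\mu\gamma=(0,p!)$ span $C$.
\end{proof}

\section{On the group ring of the symmetric group}\label{symmetric}

\subsection{Short review of ordinary representations}\label{facts}

We need the following classical facts; see \cite[Lecture 4]{FH} and
\cite[\S\S 9, 20]{James}.
\begin{itemize}
\item We have $K\Sn_n\simeq\prod_{\lambda\vdash n}\Mat_{f_\lambda}(K)$. Let
$z_\lambda$ be the unit of the factor $\lambda$, and let $\chi_\lambda$ be
the trace in this factor. Then $\chi_\lambda(\Sn_n)\subseteq\Z$, and
$\chi_{(n)}$ is the trivial character.
\item The number $h_\lambda:=n!/f_\lambda$ is the product of the hook
lengths of $\lambda$.
\item Dividing a Young symmetrizer of $\lambda$, which lies in $\Z\Sn_n$, by
$h_\lambda$ gives an idempotent $\eps_\lambda$. It belongs to the factor
$\lambda$ and has rank one there.
\item (Branching rule.) The restriction of $\chi_\lambda$ to $\Sn_{n-1}$ is
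the sum of the $\chi_\nu$, where $\nu$ runs through the partitions obtained
from $\lambda$ by removing one box.
\end{itemize}
Let $t(x)$ be the coefficient of the identity in $x\in K\Sn_n$. As
$n!\cdot t$ is the regular character, we have
\begin{equation}\label{trace}
t=\sum_{\lambda\vdash n}\chi_\lambda/h_\lambda .
\end{equation}

\subsection{Splitting off the trivial factors}

An idempotent $e$ of a ring $A$ is \emph{full} if $AeA=A$. In this case $A$
is Morita equivalent to $eAe$. The next lemma is the familiar statement on
blocks of defect zero.

\begin{Lemma}\label{defectzero}
Let $\lambda\vdash n$, where either $n<p$, or $n=p$ and $\lambda$ is not a
hook. Then $z_\lambda\in R\Sn_n$, the idempotent $\eps_\lambda$ is full in
$z_\lambda R\Sn_n$, and this ring is Morita equivalent to $R$.
\end{Lemma}

\begin{proof}
All hook lengths of $\lambda$ are less than $p$. So $h_\lambda$ is a unit of
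$R$, and $\eps_\lambda\in R\Sn_n$. The element
$\sum_{\sigma\in\Sn_n}\sigma\eps_\lambda\sigma^{-1}$ is central, lies in the
factor $\lambda$ and has trace $n!$. It therefore equals
$h_\lambda z_\lambda$, which proves the first two assertions. An element of
$\eps_\lambda R\Sn_n\eps_\lambda$ has the form $a\eps_\lambda$ with
$a\in K$, and $a=\chi_\lambda(a\eps_\lambda)\in R$. Thus
$\eps_\lambda R\Sn_n\eps_\lambda\simeq R$.
\end{proof}

\subsection{Analyzing the hooks}

For $1\le j\le p$ write $z_j$ and $\chi_j$ for the central idempotent and
the character of the hook $(p+1-j,1^{j-1})$. By Lemma~\ref{defectzero} the
idempotent $z:=z_1+\dots+z_p$ lies in $R\Sn_p$, because $1-z$ does. Put
$B:=zR\Sn_p$. The hook lengths of the $j$-th hook have product
$p\,(p-j)!\,(j-1)!$. So on $KB$ formula \eqref{trace} reads
\begin{equation}\label{hooktrace}
t=\frac1p\sum_{j=1}^pu_j\chi_j\qquad\text{with units }u_j\in R.
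\end{equation}
We obtain idempotents of $B$ from the subgroup $\Sn_{p-1}$, by setting
$$e_i:=z\,\eps_{(p-i,1^{i-1})}\qquad(1\le i\le p-1).$$

\begin{Lemma}\label{idem}
The $e_i$ are orthogonal idempotents whose sum is full in $B$. The matrix
$z_je_i$ has rank one for $j\in\{i,i+1\}$, and is zero otherwise.
\end{Lemma}

\begin{proof}
The $\eps_\nu$ for $\nu\vdash p-1$ are orthogonal idempotents. By
Lemma~\ref{defectzero} they generate $R\Sn_{p-1}$ as a two-sided ideal, so
the $z\eps_\nu$ generate $B$ as a two-sided ideal. The rank of $z_j\eps_\nu$
is the multiplicity of $\chi_\nu$ in the restriction of $\chi_j$. By the
branching rule this is $1$ if $\nu=(p-i,1^{i-1})$ with $j\in\{i,i+1\}$, and
$0$ otherwise. In particular $z\eps_\nu=0$ if $\nu$ is not a hook.
\end{proof}

Thus $e_i=e_i'+e_i''$, where $e_i':=z_ie_i$ and $e_i'':=z_{i+1}e_i$ are
idempotents of rank one in $KB$, and $e_iBe_k=0$ for $|i-k|>1$.

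\begin{Prop}\label{block}
\begin{enumerate}
\item For $1\le i\le p-1$ we have
$$e_iBe_i=\{ae_i'+be_i''\mid(a,b)\in C\}.$$
\item For $2\le j\le p-1$ we have $e_{j-1}Be_j=Rx_j$ and
$e_jBe_{j-1}=Ry_j$, with elements $x_j=e_{j-1}''x_je_j'$ and
$y_j=e_j'y_je_{j-1}''$ which satisfy
$$x_jy_j=p\,e_{j-1}'',\qquad y_jx_j=p\,e_j'.$$
\end{enumerate}
\end{Prop}

\begin{proof}
If $x\in e_iKBe_k$, then the coefficient of $\sigma^{-1}$ in $x$ is
$t(x\sigma)=t(x\cdot e_k\sigma e_i)$. Hence
\begin{equation}\label{dual}
x\in B\iff t(x\cdot e_kBe_i)\subseteq R .
\end{equation}

(1) Identify $e_iKBe_i=Ke_i'\oplus Ke_i''$ with $K\times K$. The two
coordinates are given by $\chi_i$ and $\chi_{i+1}$, so
$e_iBe_i\subseteq R\times R$. By \eqref{hooktrace},
$$t(a,b)=b\,t(e_i)+u_i\,\frac{a-b}p .$$
Since $t(e_i)\in R$, a pair $(a,b)\in R\times R$ satisfies $t(a,b)\in R$ if
and only if it lies in $C$. This shows $e_iBe_i\subseteq C$. It follows that
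$t(C\cdot e_iBe_i)\subseteq t(C)\subseteq R$, and \eqref{dual} gives
$C\subseteq e_iBe_i$.

(2) The idempotents $e_{j-1}$ and $e_j$ share only the $j$-th matrix factor,
where their components are $e_{j-1}''$ and $e_j'$. So
$e_{j-1}KBe_j=e_{j-1}''KBe_j'$ and $e_jKBe_{j-1}=e_j'KBe_{j-1}''$ are
one-dimensional. As $R$ is principal, the lattice $e_{j-1}Be_j$ has a
generator $x_j$. Let $y_j\in e_jKBe_{j-1}$ be the element with
$x_jy_j=pe_{j-1}''$. Then $y_jx_j=pe_j'$, so $t(y_jx_j)=u_j$ is a unit. By
\eqref{dual}, a multiple $cy_j$ with $c\in K$ lies in $B$ if and only if
$c\in R$.
\end{proof}

\section{Assembling the order; the main result}\label{main}

Let $\Lambda_R$ be the ring of all tuples
$$\left(d_0,\begin{pmatrix}a_1&b_1\\c_1&d_1\end{pmatrix},\dots,
\begin{pmatrix}a_{p-1}&b_{p-1}\\c_{p-1}&d_{p-1}\end{pmatrix},a_p\right)
\in R\times\begin{pmatrix}R&R\\pR&R\end{pmatrix}^{p-1}\times R$$
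such that $d_i-a_{i+1}\in pR$ for $0\le i\le p-1$.

\begin{Theorem}\label{maintheorem}
Let $p$ be a prime, and let $R$ be a principal ideal domain of
characteristic $0$ in which $(p-1)!$ is invertible. Put
$$\Gamma_R:=\Bigl(\prod_{1<n<p}\ \prod_{\lambda\vdash n}R\Bigr)\times
\Bigl(\prod_{\lambda\vdash p,\ \lambda\text{ not a hook}}R\Bigr)
\times\Lambda_R .$$
There is an $R$-linear equivalence between $\At^p_R$ and the category of
$\Gamma_R$-modules, under which $\A^p_R$ corresponds to the finitely
generated modules. For $R=\hat\Z_p$ the ring $\Lambda_R$ is a Green order,
and it has exactly $p$ indecomposable projective modules up to isomorphism.
\end{Theorem}

\begin{proof}
By Lemma~\ref{yoneda} and Proposition~\ref{progen} the functor $\Hom(G,-)$
is exact, commutes with direct sums and annihilates no non zero object. By
Morita theory \cite[Chapter II, \S1]{Bass} it is an equivalence from
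$\At^p_R$ to the category of right $\End(G)$-modules. If $F$ has finitely
generated values, then $\Hom(G,F)$ is finitely generated, being a summand of
$\bigoplus_{m=1}^pF(\Z^m)$. Conversely, a finitely generated module
corresponds to a quotient of some $G^k$, which lies in $\A^p_R$. The map
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto
\left(\begin{smallmatrix}a&c/p\\pb&d\end{smallmatrix}\right)$
induces an anti-automorphism of $\Lambda_R$, so we need not distinguish
between left and right $\Gamma_R$-modules. It suffices therefore to show
that $\End(G)$ is Morita equivalent to $\Gamma_R$.

By \eqref{rel} the group ring $R\Sn_p$ acts on $\mu$ and $\gamma$ through
the trivial character $\chi_1$. In particular $1-z$ annihilates both. So
Lemmas~\ref{endT} and~\ref{homs} give
$$\End(G)=\Bigl(\prod_{1<n<p}R\Sn_n\Bigr)\times(1-z)R\Sn_p\times E,
\qquad E:=\begin{pmatrix}C&R\mu\\R\gamma&B\end{pmatrix}.$$
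By Lemma~\ref{defectzero} the factors other than $E$ account for the copies
of $R$ in $\Gamma_R$.

Put $e_0:=\id_Q$. By Lemma~\ref{idem} the idempotent
$e:=e_0+e_1+\dots+e_{p-1}$ is full in $E$. The same lemma gives
$\chi_1(e_1)=1$ and $\chi_1(e_i)=0$ for $i>1$. Hence $e_0Ee_1=R\mu$ and
$e_1Ee_0=R\gamma$, and $e_iEe_k=0$ whenever $|i-k|>1$. In $K\otimes_RE$
define
$$e_0':=(1,0),\qquad e_0'':=(0,1),\qquad x_1:=\mu,\qquad
y_1:=\frac{\gamma}{(p-1)!}.$$
Since $e_1'=z_1=\frac1{p!}\sum_\sigma\sigma$, the relations \eqref{rel} give
$x_1y_1=pe_0''$ and $y_1x_1=pe_1'$. Also $x_1=e_0''x_1e_1'$ and
$y_1=e_1'y_1e_0''$. In other words, with $E$ in place of $B$,
Proposition~\ref{block} holds for $i=0$ and $j=1$ as well.

The $2p$ idempotents $e_i',e_i''$ are orthogonal, and for $1\le j\le p-1$
the elements $e_{j-1}''$, $x_j$, $y_j/p$, $e_j'$ form a system of
$2\times2$ matrix units. Sending a tuple of $\Lambda_R$ to
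$$\sum_{i=0}^{p-1}\bigl(d_ie_i'+a_{i+1}e_i''\bigr)+
\sum_{j=1}^{p-1}\Bigl(b_jx_j+\frac{c_j}p\,y_j\Bigr)$$
is therefore an injective ring homomorphism to $K\otimes_ReEe$. Its image is
$\bigoplus_{i,k}e_iEe_k=eEe$. So $E$ is Morita equivalent to $\Lambda_R$,
and the equivalence is proved.

Finally let $R=\hat\Z_p$, and identify $\Lambda_R$ with $eEe$. The modules
$Q_i:=e_i\Lambda_R$, for $0\le i\le p-1$, have the local endomorphism ring
$C$, and their sum is $\Lambda_R$. Number the simple factors of
$K\otimes_R\Lambda_R$ from $0$ to $p$. Then $Q_i$ involves exactly the
factors $i$ and $i+1$. So the $Q_i$ are pairwise non isomorphic and are all
the indecomposable projectives. They are the edges of the tree
$$\bullet_0-\bullet_1-\dots-\bullet_p\,,$$
and $\Lambda_R$ consists of hereditary orders placed at the vertices and
glued modulo $p$ along the edges. This is the Green order of that tree
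\cite{Rog}. Green's walk around the tree is the periodic sequence of left
multiplications
$$\cdots\xrightarrow{pe_0'}Q_0\xrightarrow{y_1}\cdots
\xrightarrow{y_{p-1}}Q_{p-1}\xrightarrow{pe_{p-1}''}Q_{p-1}
\xrightarrow{x_{p-1}}\cdots\xrightarrow{x_1}Q_0\xrightarrow{pe_0'}\cdots.$$
It is exact: the matrices show that image and kernel in $Q_i$ both equal
$Q_i\cap e_i'Q_i$ on the way out, and $Q_i\cap e_i''Q_i$ on the way back.
\end{proof}

\begin{Rem}
For $R=\hat\Z_p$ this is the main theorem of \cite{Zim}, with two misprints
of the arXiv version corrected. The first product is indexed there by the
integers $1<n<p$ alone. One factor is needed for each partition of $n$, as
in the last section of \cite{Zim}; for $p=3$ the two factors belong to the
symmetric and the exterior square (cf.\ \cite[Proposition 3.1]{Dcub}).
Further, the congruence printed there as $p\mid d_j-a_{j-1}$ should be
$p\mid d_{j-1}-a_j$, as the accompanying picture shows.
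\end{Rem}

\begin{Rem}
The proof identifies the projective $\Lambda_R$-modules as functors. The
module $e_0\Lambda_R$ corresponds to $Q$, and $e_i\Lambda_R$ corresponds to
the summand $e_iT^p$ of $T^p$ for $1\le i\le p-1$.
\end{Rem}

\section{Changing the coefficients}\label{change}

The case $R=\Z[1/(p-1)!]$ of Theorem~\ref{maintheorem} is the setting of
\cite[Conjecture 7.1]{Dcub}. It determines all the other cases.

\begin{Cor}
Let $k$ be any commutative ring in which $(p-1)!$ is invertible, and let
$R=\Z[1/(p-1)!]$. The category of functors of degree at most $p$ with values
in $k$-modules is equivalent to the category of
$k\otimes_R\Gamma_R$-modules.
\end{Cor}

\begin{proof}
Such a functor is an object $F$ of $\At^p_R$ together with a homomorphism of
$R$-algebras $k\to\End(F)$. A $k\otimes_R\Gamma_R$-module is a
$\Gamma_R$-module $M$ together with a homomorphism of $R$-algebras
$k\to\End_{\Gamma_R}(M)$. The equivalence of Theorem~\ref{maintheorem}
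matches these data, and also the morphisms compatible with them.
\end{proof}

For $k=\F_p$ we recover the description of $\A^p_{\F_p}$ on which the proof
in \cite{Zim} rests. Indeed, $\Lambda_R$ is generated by the $e_i$, $x_j$
and $y_j$, and these satisfy
\begin{gather*}
x_jx_{j+1}=0=y_{j+1}y_j,\qquad y_jx_j+x_{j+1}y_{j+1}=pe_j,\\
x_jy_jx_j=px_j,\qquad y_jx_jy_j=py_j.
\end{gather*}
Modulo $p$, and with $x_j$ replaced by $(-1)^jx_j$, these are the relations
of the Brauer tree algebra of a line with $p$ edges and no exceptional
vertex. That algebra and $\F_p\otimes_R\Lambda_R$ both have dimension
$4p-2$, so they are isomorphic.

\end{document}
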